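\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\Rk}{\mathcal{R}_k}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title[Determining a random Schr\"odinger equation: a short proof]{Determining a random Schr\"odinger equation\\ by Bessel's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a time-harmonic Schr\"odinger equation with an unknown potential and an unknown white-noise source. Li, Liu and Ma proved that one realization of the passive far-field pattern determines the variance of the source. We give a short and self-contained proof. Along wave numbers with unit spacing, the data differ from Fourier coefficients of the noise by a square-summable sequence, and Bessel's inequality yields a law of large numbers for their correlations. We also prove their two companion theorems, on the potential and on the expectation of the source, the latter without its smallness assumption.

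\medskip
\noindent{\bf Keywords:} random Schr\"odinger equation, inverse scattering, single realization, reciprocity, Bessel's inequality

\noindent{\bf 2020 Mathematics Subject Classification:} 35R30, 35R60, 35J10, 35P25
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the scattering system
\begin{subequations}\label{eq:system}
\begin{align}
&(-\Delta-k^2+V(x))\,u=f(x)+\sigma(x)\dot B_x(\omega),\qquad x\in\R^3,\\
&u=\alpha u^i+u^{sc},\qquad u^i(x)=e^{ikd\cdot x},\\
&\lim_{r\to\infty}r\,(\partial_r u^{sc}-iku^{sc})=0,\qquad r=|x|.
\end{align}
\end{subequations}
Here $k>0$ is the wave number, $d\in\Sph$ is the incident direction, and $\alpha\in\{0,1\}$ switches the incident wave off or on. The Gaussian white noise $\dot B$ is defined on a complete probability space $(\Omega,\mathcal F,\mathbb P)$ and does not depend on $k$ or $d$. The potential $V$, the expectation $f$ and the standard deviation $\sigma$ belong to $L^\infty(\R^3;\R)$ and are supported in a bounded domain $D$ containing the origin.

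The direct problem ({\bf DP}) is to find $u^{sc}$ and its far-field pattern $u^\infty$, the coefficient of $e^{ikr}/r$ at infinity. We write $u^\infty(\hat x,k,\omega)$ for the passive measurement ($\alpha=0$) and $u^\infty(\hat x,k,d,\omega)$ for the active one ($\alpha=1$). The inverse problem ({\bf IP}), posed by Li, Liu and Ma \cite{LLM19}, has three parts:
\[
\begin{aligned}
\mathcal M_1(\omega)&:=\{u^\infty(\hat x,k,\omega)\,;\ \hat x\in\Sph,\ k>0\}&&\longrightarrow\ \sigma^2,\\
\mathcal M_2(\omega)&:=\{u^\infty(\hat x,k,d,\omega)\,;\ \hat x,d\in\Sph,\ k>0\}&&\longrightarrow\ V,\\
\mathcal M_3&:=\{u^\infty(\hat x,k,d,\omega)\,;\ \hat x\in\Sph,\ k>0,\ \omega\in\Omega\},\ d\text{ fixed}&&\longrightarrow\ f.
\end{aligned}
\]
The first part, in which a variance is to be found from one sample, is the main one.

Single-realization recovery was developed for random potentials by Lassas, P\"aiv\"arinta and Saksman \cite{LPS}, and by Caro, Helin and Lassas \cite{CHL}, who correlated far fields at two shifted wave numbers. All three parts of the {\bf IP} were solved in \cite{LLM19}, the third for small $V$. There the correlation is averaged over a band $[K,2K]$. The proof for $\sigma^2$ uses Agmon's estimate, bounds on oscillatory double integrals, first and second moments of the cross terms of the Born series, a separate removal of the mean, and an exchange of null sets. Band averages are also used in the later work on microlocally isotropic sources \cite{LLM21,LM23,LLW}; see the survey \cite{Ma}. Recently, Qiu, Xu and Zhao \cite{QXZ} recovered the mean and strength of a white-noise source in a known medium from ensemble statistics of the far field.

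We keep the shifted correlation of \cite{CHL,LLM19} and simplify its analysis in two ways. First, reciprocity writes the far field as the source tested against one deterministic function, which is within $O(1/k)$ of a plane wave. Thus the random field is never expanded in a Born series. Second, we sample at wave numbers with unit spacing, where the plane waves are orthogonal. Bessel's inequality then controls both the fluctuation of the correlation and the contribution of $f$, and all the cross terms are disposed of by the Cauchy--Schwarz inequality. The only other tools are Plancherel's theorem and the formula for the fourth moments of Gaussian variables. In particular, we prove the resolvent bound that we need, and we quote no lemma of \cite{LLM19}.

The individual ingredients have earlier sources. The reciprocity formula is classical, and is used for white-noise sources in \cite{QXZ}. Recovering $\sigma^2$ from averaged products of Fourier coefficients of $\sigma\dot B$ is, in one dimension, the volatility estimator of Malliavin and Mancino \cite{MM02,MM09}. The covariance computation in Lemma~\ref{lem:lead} is the one in \cite{LLM19}, and the use of summable first moments for almost sure convergence is close to \cite[Lemma 4.1]{LLM21}. Our contribution is the short proof obtained by combining them.

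We write $\widehat g(\xi):=\int e^{-i\xi\cdot y}g(y)\dif y$. The three results correspond to Theorems 1.1--1.3 of \cite{LLM19}.

\begin{thm}\label{thm:sigma}
The data $\mathcal M_1(\omega)$ determine $\sigma^2$ almost surely, with $V$ and $f$ unknown. More precisely, with probability one, for all $p\in\mathbb Q^3\setminus\{0\}$ and $\hat x=p/|p|$,
\begin{equation}\label{eq:formula}
\widehat{\sigma^2}(p)=\lim_{j\to\infty}\frac{16\pi^2}{2^j}\sum_{n=2^j}^{2^{j+1}-1}\overline{u^\infty(\hat x,n,\omega)}\,u^\infty(\hat x,n+|p|,\omega).
\end{equation}
\end{thm}

\begin{rem}
Formula \eqref{eq:formula} needs no knowledge of $V$, $f$ or $D$. It uses countably many measurements, and those below any fixed wave number may be discarded. The band-average formula of \cite{LLM19} also follows; see Lemma~\ref{lem:band}.
\end{rem}

\begin{thm}\label{thm:V}
For each fixed $\omega$, the data $\mathcal M_2(\omega)$ determine $V$, with $\sigma$ and $f$ unknown.
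\end{thm}

\begin{thm}\label{thm:f}
If $V$ is known, the data $\mathcal M_3$ determine $f$, with $\sigma$ unknown. No smallness of $V$ is required.
\end{thm}

Section~\ref{sec:DP} treats the {\bf DP}. Section~\ref{sec:est} contains the two estimates from which Theorem~\ref{thm:sigma} is deduced in Section~\ref{sec:var}. Theorems~\ref{thm:V} and~\ref{thm:f} are proved in Section~\ref{sec:Vf}, and Section~\ref{sec:concl} concludes.

\section{Analysis of the direct problem}\label{sec:DP}

\subsection{Preliminaries}

Let $L:=\operatorname{diam}D$. We write $\|\cdot\|$ for the norm of $L^2(D)$ and for operator norms on it, and $\pair gh:=\int_Dgh$ for the \emph{bilinear} pairing. Constants $C$ depend only on $D,\sigma,V,f$.

The white noise is a linear map $W(g):=\pair{\dot B}{g}$ from real functions $g\in L^2(D)$ to centered Gaussian variables, with $\E[W(g)W(h)]=\pair gh$. We extend it complex-linearly. Then this identity persists, $\overline{W(g)}=W(\overline g)$, and $\E|W(g)|^2=\|g\|^2$. For $X_1,\dots,X_4$ in the range of $W$, Isserlis' formula \cite{Iss} reads
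\begin{equation}\label{eq:isserlis}
\E[X_1X_2X_3X_4]=\E[X_1X_2]\,\E[X_3X_4]+\E[X_1X_3]\,\E[X_2X_4]+\E[X_1X_4]\,\E[X_2X_3].
\end{equation}
It passes from real to complex variables by multilinearity.

Set
\[
\Phi_k(x,y):=\frac{e^{ik|x-y|}}{4\pi|x-y|},\qquad
\Rk g(x):=\pair{\Phi_k(x,\cdot)}{g},\qquad
\Rk(\sigma\dot B)(x):=W(\sigma\Phi_k(x,\cdot)).
\]
The kernel is symmetric, so $\pair{\Rk g}{h}=\pair g{\Rk h}$. The map $x\mapsto\sigma\Phi_k(x,\cdot)$ is bounded and continuous with values in $L^2(D)$. Hence $\Rk(\sigma\dot B)\in L^2(\Omega;L^2(D))$, and we fix a representative. The isometry $W$ commutes with Bochner integrals, so for each $h\in L^2(D)$,
\begin{equation}\label{eq:sym}
\pair{\Rk(\sigma\dot B)}{h}=W(\sigma\Rk h)\quad\text{a.s.}
\end{equation}

\subsection{A technical lemma}

The next bound is classical. The proof is a Fourier form of the wave-equation argument in \cite[Section 3.1]{DZ}.

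\begin{lem}\label{lem:res}
For every $k>0$ we have $\|\Rk\|\le 2L/k$.
\end{lem}

\begin{proof}
On $D$, the operator $\Rk$ acts as convolution with $\mathbf 1_{|z|\le L}\,e^{ik|z|}/(4\pi|z|)$. In polar coordinates, the Fourier transform of this kernel at $|\xi|=\rho>0$ is
\begin{equation}\label{eq:mult}
\int_0^Le^{ikr}\,\frac{\sin\rho r}{\rho}\dif r
=\frac1{ik}\Big(e^{ikL}\,\frac{\sin\rho L}{\rho}-\int_0^Le^{ikr}\cos\rho r\dif r\Big).
\end{equation}
Its modulus is at most $2L/k$, and Plancherel's theorem gives the claim.
\end{proof}

From now on $k\ge k^*:=\max\{1,4L\|V\|_{L^\infty}\}$. Then $\|\Rk V\|\le1/2$, so $I+\Rk V$ has an inverse on $L^2(D)$ of norm at most $2$.

\subsection{Well-posedness of the DP and reciprocity}

As in \cite{LLM19}, the \emph{mild solution} of \eqref{eq:system} is the solution of
\begin{equation}\label{eq:LS}
(I+\Rk V)u=\alpha u^i+\Rk f+\Rk(\sigma\dot B).
\end{equation}
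For each $\omega$ this equation has exactly one solution in $L^2(D)$, and the equation itself extends that solution to $\R^3$. Given $\hat x\in\Sph$, put $e_s(y):=e^{-is\hat x\cdot y}$ for $s\in\R$. Since $\Phi_k(r\hat x,y)=\frac{e^{ikr}}{4\pi r}\big(e_k(y)+O(1/r)\big)$ uniformly in $y\in D$, the far-field pattern is given by
\begin{equation}\label{eq:far}
4\pi u^\infty=\pair{f-Vu}{e_k}+W(\sigma e_k).
\end{equation}
Iterating \eqref{eq:LS} in \eqref{eq:far} gives the series that defines $u^\infty$ in \cite[Section 2.3]{LLM19}. (The integral equations there have the signs of $V,f,\dot B$ reversed, which affects none of the theorems.)

\begin{lem}\label{lem:recip}
The deterministic function $\psi_k:=(I+\Rk V)^{-1}e_k$ satisfies $\|\psi_k-e_k\|\le C/k$, and
\begin{equation}\label{eq:recip}
4\pi u^\infty=\pair f{\psi_k}+W(\sigma\psi_k)-\alpha\pair{Vu^i}{\psi_k}\quad\text{a.s.}
\end{equation}
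\end{lem}

\begin{proof}
We have $e_k-\psi_k=\Rk V\psi_k$ and $\|\psi_k\|\le2|D|^{1/2}$, so the bound follows from Lemma~\ref{lem:res}. By the symmetry of $\Rk$,
\begin{equation}\label{eq:dual}
\pair{Vu}{e_k}=\pair{Vu}{(I+\Rk V)\psi_k}=\pair{(I+\Rk V)u}{V\psi_k}.
\end{equation}
By \eqref{eq:LS} and \eqref{eq:sym}, the right side equals
\[
\alpha\pair{Vu^i}{\psi_k}+\pair f{e_k-\psi_k}+W(\sigma(e_k-\psi_k))\quad\text{a.s.}
\]
Substituting this into \eqref{eq:far} gives \eqref{eq:recip}.
\end{proof}

\section{Two asymptotic estimates}\label{sec:est}

In this section and the next, $\alpha=0$. We fix $\hat x\in\Sph$ and $\tau\ge0$, and write
\[
U(k):=4\pi u^\infty(\hat x,k,\cdot),\qquad F(s):=W(\sigma e_s),\qquad c(s):=\widehat{\sigma^2}(s\hat x).
\]
Let $Q\supset D$ be a cube of side $2\pi\lceil L\rceil$ with an edge parallel to $\hat x$. For each $s\in\R$, the functions $e_{s+n}$, $n\in\mathbb Z$, are orthogonal in $L^2(Q)$. Bessel's inequality therefore gives
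\begin{equation}\label{eq:bessel}
\sum_{n\in\mathbb Z}\big|\widehat g((s+n)\hat x)\big|^2\le|Q|\,\|g\|^2,\qquad g\in L^2(D).
\end{equation}
We apply it once to $\sigma^2$ and once to $f$.

\subsection{The leading order term}

\begin{lem}\label{lem:lead}
Let $Z(k):=\overline{F(k)}F(k+\tau)$. For all $K\in\R$ and all integers $N\ge1$,
\[
\E\Big|\frac1N\sum_{n=0}^{N-1}Z(K+n)-c(\tau)\Big|^2\le\frac CN.
\]
\end{lem}

\begin{proof}
We have $\overline{F(k)}=F(-k)$, $\E[F(k)F(l)]=c(k+l)$ and $c(-s)=\overline{c(s)}$. Thus $\E Z(k)=c(\tau)$, and \eqref{eq:isserlis} applied to $F(-k),F(k+\tau),F(l),F(-l-\tau)$ gives
\[
\E\big[Z(k)\overline{Z(l)}\big]-|c(\tau)|^2=|c(k-l)|^2+|c(k+l+\tau)|^2.
\]
For fixed $l$, the sum of the right side over $k\in K+\mathbb Z$ is at most $2|Q|\|\sigma^2\|^2$, by \eqref{eq:bessel}. Sum over the $N$ values of $l$ and divide by $N^2$.
\end{proof}

\subsection{The higher order terms}

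The mean of the source and all multiple scattering are contained in the remainder $G(k):=U(k)-F(k)$.

\begin{lem}\label{lem:rem}
For all $K\ge k^*$ we have $\sum_{n\ge0}\E|G(K+n)|^2\le C$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:recip},
\[
G(k)=\widehat f(k\hat x)+\pair f{\psi_k-e_k}+W(\sigma(\psi_k-e_k))\quad\text{a.s.},
\]
and hence $\E|G(k)|^2\le2|\widehat f(k\hat x)|^2+Ck^{-2}$. Now use \eqref{eq:bessel} and $K\ge1$.
\end{proof}

\section{Recovery of the variance function}\label{sec:var}

\subsection{Main recovery results}

Let $Y(k):=\overline{U(k)}U(k+\tau)$ be the measured correlation.

\begin{lem}\label{lem:main}
For all $K\ge k^*$ and all integers $N\ge1$,
\[
\E\Big|\frac1N\sum_{n=0}^{N-1}Y(K+n)-\widehat{\sigma^2}(\tau\hat x)\Big|\le\frac C{\sqrt N}.
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:sigma}]
Fix $p\in\mathbb Q^3\setminus\{0\}$, and take $\hat x=p/|p|$, $\tau=|p|$ and $K=N=2^j\ge k^*$ in Lemma~\ref{lem:main}. The absolute errors in \eqref{eq:formula} have expectations at most $C2^{-j/2}$. Their sum over $j$ is therefore finite almost surely, and so they tend to zero almost surely. There are countably many $p$, so one event of probability one serves for all of them. On this event the data determine the continuous function $\widehat{\sigma^2}$ on a dense set, and hence determine $\sigma^2$.
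\end{proof}

The next statement is not needed for the theorems. It gives the formula of \cite[Lemma 4.3]{LLM19}, whose constant differs only through the normalization of the Fourier transform. The map $k\mapsto\psi_k$ is continuous, so $U$ is continuous in mean square, and we integrate a jointly measurable version of it.

\begin{lem}\label{lem:band}
If $\sum_jK_j^{-1/2}<\infty$, in particular if $K_j\ge aj^{2+\gamma}$ with $a,\gamma>0$, then for every $\hat x\in\Sph$ and $\tau\ge0$,
\[
\lim_{j\to\infty}\frac1{K_j}\int_{K_j}^{2K_j}Y(k)\dif k=\widehat{\sigma^2}(\tau\hat x)\quad\text{a.s.}
\]
\end{lem}

\subsection{Proofs of the lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
We have $\E|F(k)|^2=\|\sigma\|^2$, and so $\E|U(k)|^2\le C$ by Lemma~\ref{lem:rem}. Write
\[
Y(k)-Z(k)=\overline{G(k)}\,U(k+\tau)+\overline{F(k)}\,G(k+\tau).
\]
The Cauchy--Schwarz inequality in $(n,\omega)$, with Lemma~\ref{lem:rem} at $K$ and at $K+\tau$, gives
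\[
\E\sum_{n=0}^{N-1}|Y(K+n)-Z(K+n)|\le C\sqrt N.
\]
Divide by $N$ and apply Lemma~\ref{lem:lead}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:band}]
For $K\ge k^*$, $N=\lfloor K\rfloor$ and $Y_0:=Y-c(\tau)$,
\[
\int_K^{2K}Y_0(k)\dif k=\int_0^1\sum_{n=0}^{N-1}Y_0(K+s+n)\dif s+\int_{K+N}^{2K}Y_0(k)\dif k.
\]
By Lemma~\ref{lem:main}, the two terms have $L^1(\Omega)$ norms at most $C\sqrt N$ and $C$. Thus the $j$th error has expectation at most $CK_j^{-1/2}$, which is summable.
\end{proof}

\section{Uniqueness of the potential and of the expectation}\label{sec:Vf}

Now $\alpha=1$. The subtraction of two incident waves and the use of Dirichlet eigenfunctions are both ideas of \cite{LLM19}.

\subsection{Recovery of the potential}

\begin{proof}[Proof of Theorem~\ref{thm:V}]
Subtract the identities \eqref{eq:far} for two incident directions $d,d'$, and use \eqref{eq:dual} and \eqref{eq:LS}. The source terms cancel for every $\omega$, which leaves
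\begin{align*}
4\pi\big[u^\infty(\hat x,k,d',\omega)-u^\infty(\hat x,k,d,\omega)\big]
&=\int_DV(y)\big(e^{ikd\cdot y}-e^{ikd'\cdot y}\big)\psi_k(y)\dif y\\
&=\widehat V(k(\hat x-d))-\widehat V(k(\hat x-d'))+O(1/k).
\end{align*}
By Lemma~\ref{lem:recip}, the error is uniform in the three directions. Given $p\in\R^3$, choose a unit vector $\nu\perp p$, and for $k>|p|/2$ take the unit vectors
\[
\hat x=\sqrt{1-\frac{|p|^2}{4k^2}}\;\nu+\frac p{2k},\qquad d=\hat x-\frac pk,\qquad d'=-\hat x.
\]
The right side becomes $\widehat V(p)-\widehat V(2k\hat x)+O(1/k)$. By the Riemann--Lebesgue lemma it tends to $\widehat V(p)$ as $k\to\infty$.
\end{proof}

\subsection{Recovery of the expectation}

Let $\mathcal B:=\{|x|<2L\}$. We use three standard facts.
\begin{enumerate}
\item[(a)] A radiating solution of $(\Delta+k^2)w=0$ outside a ball, with $k>0$ and zero far-field pattern, vanishes outside that ball (Rellich's lemma; see \cite[Chapter 2]{CK}).
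\item[(b)] The space $L^2(\mathcal B)$ has an orthonormal basis of real Dirichlet eigenfunctions of $H:=-\Delta+V$. They lie in $H^2(\mathcal B)$, and the eigenvalues tend to $+\infty$ \cite[Chapter 8]{GT}.
\item[(c)] If $q\in L^\infty(\mathcal B)$, and $v\in H^2(\mathcal B)$ solves $\Delta v=qv$ and vanishes on a nonempty open set, then $v=0$ (unique continuation; see \cite{JK}).
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:f}]
Suppose that $(\sigma_1,V,f_1)$ and $(\sigma_2,V,f_2)$ produce the same data, and let $g:=f_1-f_2$. Taking expectations in \eqref{eq:recip} gives $\pair g{\psi_k}=0$ for all $\hat x$ and all $k\ge k^*$.

Let $w_k$ be the mild solution with $\alpha=0$, $\sigma=0$ and source $g$. It is the volume potential $\Rk(g-Vw_k)$, so it is radiating, lies in $H^2_{loc}$ and solves $(H-k^2)w_k=g$. Its far-field pattern is zero by \eqref{eq:recip}. By (a), $w_k=0$ for $|x|>L$. If $v$ is a Dirichlet eigenfunction with eigenvalue $k^2\ge(k^*)^2$, then
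\[
\int_{\mathcal B}gv=\int_{\mathcal B}w_k\,(H-k^2)v=0.
\]
By (b), $g$ is therefore a finite sum $v_1+\dots+v_m$, where $Hv_j=\lambda_jv_j$ and the $\lambda_j$ are distinct. In the shell $L<|x|<2L$, both $g$ and $V$ vanish. Applying $\prod_{i\ne j}(-\Delta-\lambda_i)$ to $g$ there shows that $v_j=0$ in the shell. By (c), every $v_j$ is zero, and so $g=0$.
\end{proof}

\begin{rem}
For small potentials, the case treated in \cite{LLM19}, fact (c) is unnecessary. Indeed, the left side of \eqref{eq:mult} also gives $\|\Rk\|\le L^2/2$. If $\|V\|_{L^\infty}\le L^{-2}$, then \eqref{eq:recip} holds for every $k>0$, and every Dirichlet eigenvalue is at least $(\pi^2/4-1)L^{-2}>0$. Hence $g$ is orthogonal to all the eigenfunctions.
\end{rem}

\section{Conclusions}\label{sec:concl}

The recovery of the variance from one realization comes down to two facts. The Fourier coefficients of $\sigma\dot B$ along a line have square-summable covariances, and the passive data differ from these coefficients by a square-summable sequence. Both follow from Bessel's inequality, once reciprocity has been applied. The same reciprocity identity gives the potential and the expectation of the source. The argument uses that the noise is white and the potential deterministic, and we make no claim about the other random models of \cite{LLM21,LM23}.

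\end{document}
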